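\documentclass{amsart}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\title{Bihomogeneity and diagonal quotients of Menger compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the nonabelian group of order 21 act freely on the Menger compacta
$\mu^\alpha$, $\mu^\beta$, and $\mu^\gamma$, where $\alpha,\beta,\gamma\geq 1$.
The quotient of $\mu^\alpha\times\mu^\beta\times\mu^\gamma$ by the diagonal
action is shown to be a homogeneous Peano continuum that is not bihomogeneous.
This gives a short proof of a theorem of K.~Kuperberg, who assumed
$\gamma\geq 2$, and answers her question about $\mu^1\times\mu^1\times\mu^1$.
\end{abstract}

\maketitle

\section*{Introduction}

Call a space \emph{homogeneous} if its homeomorphism group acts transitively,
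and \emph{bihomogeneous} if any two of its points are interchanged by some
homeomorphism. Call it \emph{strongly locally homogeneous} if every
neighborhood $U$ of a point $x$ contains a neighborhood $V$ of $x$ such that
$x$ can be sent to any point of $V$ by a homeomorphism equal to the identity
outside $U$. Continua are metrizable and nondegenerate, and a \emph{Peano
continuum} is a locally connected one. A map is \emph{essential} if it is not
homotopic to a constant.

The question whether a homogeneous space must be bihomogeneous is due to
B.~Knaster. C.~Kuratowski \cite{Kur1} found a noncompact counterexample, and
D.~van~Dantzig \cite{Dan} asked for a continuum. The first one, a Peano
continuum of dimension 7, was constructed by K.~Kuperberg \cite{KuK1}.
Examples that are not locally connected followed, by P.~Minc \cite{Minc} and
K.~Kawamura \cite{Kaw}. In \cite{KuK2}, K.~Kuperberg obtained examples locally
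homeomorphic to $\mu^\alpha\times\mu^\beta\times\mu^\gamma$ for all
$\alpha,\beta\geq 1$ and $\gamma\geq 2$, and asked whether there is one with
$\alpha=\beta=\gamma=1$.

The work closest to the present paper is G.~Kuperberg's simpler example
\cite{KuG}, which is locally $\mu^2\times\mu^1$. He forms a Menger manifold
whose fundamental group is the nonabelian group $G$ of order 21, multiplies a
3-fold covering of it by $\mu^1$, and divides by a diagonal action of
$\mathbb Z/3$. A homeomorphism interchanging two suitable points would induce an
automorphism that $G$ does not have. The proofs in \cite{KuK2} and \cite{KuG}
both rest on local factorwise rigidity \cite[Lemma 1]{KuK2}. That lemma is
proved with \v Cech homology, the Hurewicz theorem, and an induction on the
factors, and it must then be carried from charts to the whole space. Both
proofs also need a Menger manifold built to have an asymmetry in its first
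homology or fundamental group, which forces one factor to have dimension at
least 2.

Here the example is simply $(\mu^\alpha\times\mu^\beta\times\mu^\gamma)/G$.
Local factorwise rigidity is replaced by one global statement, Lemma 5, whose
proof takes a few lines because two points of a Menger manifold can be
separated by a self-map (Lemma 2). The forbidden automorphism is then
conjugation by a homeomorphism. No homology or homotopy group is used, the
three dimensions play no role, and the case $\gamma=1$, which appears to be new,
is included. The group $G$, the use of a diagonal quotient, and the idea of
restricting a swap to one fiber come from \cite{KuG}. The device of sliding
small spheres along a cofiber comes from the proof of \cite[Lemma 1]{KuK2};
compare also \cite{KKT}.

\section{Menger compacta}

For $n\geq 1$, let $\mu^n$ be the $n$-dimensional universal Menger compactum.
The following four standard facts are used.

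\begin{enumerate}
\item $\mu^n$ is an $n$-dimensional Peano continuum which is $LC^{n-1}$ and
$C^{n-1}$ and contains a copy of $S^n$. Each of its points has arbitrarily
small neighborhoods homeomorphic to $\mu^n$ \cite{Bes}.

\item $\mu^n$ is strongly locally homogeneous \cite{An, Bes}.

\item Let $T$ be a compact metric space which is $LC^{n-1}$ and $C^{n-1}$, such
as $\mu^n$ or $S^n$, and let $Z$ be a compact metric space with $\dim Z\leq n$.
Then every map from a closed subset of $Z$ into $T$ extends over $Z$
\cite[\S 53]{Kur2}.

\item Every finite group acts freely on $\mu^n$ \cite{Dra}.
\end{enumerate}

By (3), every embedding $S^n\to\mu^n$ has a left inverse, and so it is
essential. By (1), every neighborhood of every point of $\mu^n$ contains the
image of such an embedding.

In the next two lemmas, $G$ is a finite group acting freely on $\mu^n$.

\begin{lemma}
The homeomorphisms of $\mu^n$ that commute with $G$ act transitively on
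$\mu^n$.
\end{lemma}

\begin{proof}
Given $m\in\mu^n$, choose a neighborhood $U$ of $m$ whose translates $gU$ are
pairwise disjoint. By (2), for every $m'$ close enough to $m$ there is a
homeomorphism $f$ which sends $m$ to $m'$ and is the identity outside $U$. The
conjugates $gfg^{-1}$, $g\in G$, are the identity outside the disjoint sets
$gU$, so they commute with one another. Their product commutes with $G$ and
sends $m$ to $m'$. Thus the orbits of the group in question are open. Since
$\mu^n$ is connected, there is only one orbit.
\end{proof}

\begin{lemma}
For any two distinct points $u$ and $v$ of $Y=\mu^n/G$, there is a map
$r:Y\to Y$ which is the identity on a neighborhood of $u$ and is constant on a
neighborhood of $v$.
\end{lemma}

\begin{proof}
The orbit map $\mu^n\to Y$ is a finite covering. Hence each point of $Y$ has
arbitrarily small neighborhoods homeomorphic to $\mu^n$, and $\dim Y=n$. Take
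such a neighborhood $N$ of $u$ with $v\notin N$, and a closed neighborhood $V$
of $v$ disjoint from $N$. The map $N\cup V\to N$ which is the identity on $N$
and sends $V$ to $u$ extends over $Y$ by (3).
\end{proof}

\section{The diagonal quotient}

From now on, $G$ is the group of the 21 permutations $t\mapsto ct+d$ of
$\mathbb Z/7$ with $c\in\{1,2,4\}$ and $d\in\mathbb Z/7$, and $a\in G$ is the
permutation $t\mapsto 2t$. The next observation is from \cite{KuG}.

\begin{lemma}
No automorphism of $G$ sends $a$ to $a^{-1}$.
\end{lemma}

\begin{proof}
The elements of order 7 are the nontrivial translations. Each such element $b$
satisfies $aba^{-1}=b^2$. The image of $a$ under an automorphism must also
conjugate every element of order 7 to its square, whereas
$a^{-1}ba=b^4\neq b^2$.
\end{proof}

Fix integers $\alpha,\beta,\gamma\geq 1$, and use (4) to choose free actions of
$G$ on $M_1=\mu^\alpha$, $M_2=\mu^\beta$, and $M_3=\mu^\gamma$. Let
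\[
X=(M_1\times M_2\times M_3)/G,
\]
where $g(m_1,m_2,m_3)=(gm_1,gm_2,gm_3)$. Write $[m_1,m_2,m_3]$ for the point of
$X$ represented by $(m_1,m_2,m_3)$. Put $Y_i=M_i/G$, and let $p_i:X\to Y_i$
send $[m_1,m_2,m_3]$ to the orbit of $m_i$. The finite group $G^3$ acts freely
on $M_1\times M_2\times M_3$, and $X$ is the quotient by its diagonal subgroup.
Hence both of the maps
\[
M_1\times M_2\times M_3\xrightarrow{\ q\ } X
\xrightarrow{\ p\ } Y_1\times Y_2\times Y_3
\]
are coverings, where $q$ is the quotient map and $p=(p_1,p_2,p_3)$.

\begin{lemma}
$X$ is a homogeneous Peano continuum, and each of its points has a neighborhood
homeomorphic to $\mu^\alpha\times\mu^\beta\times\mu^\gamma$.
\end{lemma}

\begin{proof}
Everything except homogeneity follows from (1), since $q$ is a finite covering.
If $f_i$ is a homeomorphism of $M_i$ commuting with $G$ for $i=1,2,3$, then
$f_1\times f_2\times f_3$ induces a homeomorphism of $X$. By Lemma 1, these
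homeomorphisms act transitively.
\end{proof}

\section{Cofibers and fibers}

Adapting the terminology of \cite{KuK2}, call a set $p_i^{-1}(u)$, where
$u\in Y_i$, an \emph{$i$-cofiber}, or just a \emph{cofiber}. Exactly three
cofibers pass through each point of $X$. Since $p$ is onto, no cofiber is a
proper subset of another.

\begin{lemma}
Every homeomorphism $h$ of $X$ permutes the cofibers.
\end{lemma}

\begin{proof}
It is enough to show that $h$ maps each cofiber $C$ into a cofiber $C'$.
Indeed, the same statement for $h^{-1}$ then gives a cofiber $C''$ with
$C\subset h^{-1}(C')\subset C''$, so that $C=C''$ and $h(C)=C'$.

By symmetry, assume that $C$ is a 1-cofiber. Then $C=\{[m,w]: w\in W\}$ for
some $m\in M_1$, where $W=M_2\times M_3$. Choose embeddings
$s_k:S^\alpha\to M_1$ whose images converge to the point $m$, and define
\[
\sigma_{k,w}:S^\alpha\to X,\qquad \sigma_{k,w}(z)=h([s_k(z),w]).
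\]
As $W$ is path connected, the homotopy class of $\sigma_{k,w}$ does not depend
on $w$.

Fix $w_0\in W$. The map $z\mapsto(s_k(z),w_0)$ is essential because $s_k$ is.
By homotopy lifting, an essential map of $S^\alpha$ stays essential when it is
followed by a covering map. Applying $q$, $h$, and $p$ in turn, we see that
$p\sigma_{k,w_0}$ is essential, and therefore so is one of its three
coordinates. Passing to a subsequence, we find a single $j$ such that
$p_j\sigma_{k,w_0}$ is essential for all $k$.

Suppose that for some $w\in W$ the points $u=p_jh([m,w_0])$ and
$v=p_jh([m,w])$ are distinct, and let $r:Y_j\to Y_j$ be given by Lemma 2. The
images of $p_j\sigma_{k,w_0}$ converge to $u$, and those of $p_j\sigma_{k,w}$
converge to $v$. So for large $k$,
\[
p_j\sigma_{k,w_0}=rp_j\sigma_{k,w_0}\simeq rp_j\sigma_{k,w}=\text{constant},
\]
contrary to the choice of $j$. Thus $p_jh$ is constant on $C$, and $h(C)$ lies
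in a $j$-cofiber.
\end{proof}

Choose points $e_i\in M_i$, and put
\[
x=[e_1,e_2,e_3],\qquad y=[ae_1,e_2,e_3].
\]
The three \emph{fibers} through $x$ are
\[
L_1=\{[m,e_2,e_3]:m\in M_1\}
\]
and the sets $L_2$ and $L_3$ obtained in the same way by varying the second and
the third coordinate. Because the actions are free, $m\mapsto[m,e_2,e_3]$ is a
homeomorphism of $M_1$ onto $L_1$. The point $y$ lies on $L_1$. It does not lie
on $L_2$, since that would require an element $g\in G$ with $ge_1=ae_1$ and
$ge_3=e_3$. For the same reason it does not lie on $L_3$.

\begin{lemma}
No homeomorphism of $X$ interchanges $x$ and $y$.
\end{lemma}

\begin{proof}
Suppose that $h$ does. Let $C_i$ be the $i$-cofiber through $x$. Since
$p(x)=p(y)$, the sets $C_1,C_2,C_3$ are also the cofibers through $y$, and by
Lemma 5, $h$ permutes them. The intersection $C_2\cap C_3$ is the union of the
21 pairwise disjoint continua $\{[m,ge_2,e_3]:m\in M_1\}$, $g\in G$. Hence
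$L_1$ is the component of $x$ in $C_2\cap C_3$. Likewise, $L_2$ and $L_3$ are
the components of $x$ in $C_1\cap C_3$ and $C_1\cap C_2$. Now $h(L_1)$ is a
component of one of these three intersections and contains $h(y)=x$, so it is
one of the $L_i$. It also contains $h(x)=y$. Therefore $h(L_1)=L_1$.

Identify $L_1$ with $M_1$. Then $h$ restricts to a homeomorphism $f$ of $M_1$
that interchanges $e_1$ and $ae_1$. The 1-cofibers cut $L_1$ into the orbits of
$G$, and every other cofiber either contains $L_1$ or misses it. So the orbits
are exactly the nonempty proper subsets of $L_1$ cut out by cofibers, and by
Lemma 5, $f$ permutes the orbits.

Consequently, for each $g\in G$ the homeomorphism $fgf^{-1}$ keeps every point
in its orbit. The finitely many closed sets
\[
\{m\in M_1: fgf^{-1}(m)=g'm\},\qquad g'\in G,
\]
thus cover $M_1$, and they are pairwise disjoint because the action is free.
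As $M_1$ is connected, one of them is all of $M_1$; that is, $fgf^{-1}\in G$.
Hence $\varphi(g)=fgf^{-1}$ defines an automorphism of the finite group $G$.
Finally,
\[
e_1=f(ae_1)=\varphi(a)f(e_1)=\varphi(a)ae_1.
\]
So $\varphi(a)=a^{-1}$, which Lemma 3 forbids.
\end{proof}

Lemmas 4 and 6 together give the following.

\begin{theorem}
Let $\alpha$, $\beta$, and $\gamma$ be any positive integers. Then $X$ is a
homogeneous Peano continuum that is not bihomogeneous, and each point of $X$
has a neighborhood homeomorphic to
$\mu^\alpha\times\mu^\beta\times\mu^\gamma$.
\end{theorem}

The case $\gamma\geq 2$ is the main theorem of \cite{KuK2}. The case
$\alpha=\beta=\gamma=1$ answers Question 2 of that paper in the affirmative.

\begin{remark}
Fact (4) is only a convenience. The proof applies whenever each $M_i$ is a
compact connected Menger manifold of the right dimension $n$ with a free action
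of $G$. For $n\geq 2$ one may take the universal covering of a compact
$\mu^n$-manifold with fundamental group $G$, such as the manifold of \cite{KuG}
for $n=2$. For $n=1$ one may retract $\mu^1$ onto a figure eight and pull back a
connected regular covering with group $G$.
\end{remark}

\begin{remark}
The third factor is needed only to prove that $h(L_1)=L_1$. In
$(\mu^\alpha\times\mu^\beta)/G$ the point $y$ lies on both fibers through $x$,
and these fibers are themselves the cofibers through $x$. If $\alpha\neq\beta$,
they have different dimensions, so $h$ preserves each of them and the proof
goes through. In particular, $(\mu^1\times\mu^2)/G$ is an example with the same
local structure as the one in \cite{KuG}. The argument does not settle the
following.
\end{remark}

\begin{question}
Can a homogeneous continuum that is locally homeomorphic to
$\mu^1\times\mu^1$ fail to be bihomogeneous?
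\end{question}

\begin{thebibliography}{KuK2}

\bibitem[An]{An} R.~D.~Anderson, \emph{A characterization of the universal
curve and a proof of its homogeneity}, Ann. of Math. \textbf{67} (1958),
313--324.

\bibitem[Bes]{Bes} M.~Bestvina, \emph{Characterizing $k$-dimensional universal
Menger compacta}, Mem. Amer. Math. Soc. \textbf{71} (1988), no.~380.

\bibitem[Dan]{Dan} D.~van~Dantzig, \emph{\"Uber topologisch homogene Kontinua},
Fund. Math. \textbf{15} (1930), 102--125.

\bibitem[Dra]{Dra} A.~N.~Dranishnikov, \emph{On free actions of
zero-dimensional compact groups}, Math. USSR-Izv. \textbf{32} (1989), 217--232.

\bibitem[Kaw]{Kaw} K.~Kawamura, \emph{On a construction of homogeneous
non-bihomogeneous continua of P.~Minc}, Topology Proc. \textbf{19} (1994).

\bibitem[KuG]{KuG} G.~Kuperberg, \emph{Another homogeneous, non-bihomogeneous
Peano continuum}, arXiv:math/9712206.

\bibitem[KuK1]{KuK1} K.~Kuperberg, \emph{On the bihomogeneity problem of
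Knaster}, Trans. Amer. Math. Soc. \textbf{321} (1990), 129--143.

\bibitem[KuK2]{KuK2} K.~Kuperberg, \emph{Bihomogeneity and Menger manifolds},
Topology Appl. \textbf{84} (1998), 175--184; arXiv:math/9804085.

\bibitem[KKT]{KKT} K.~Kuperberg, W.~Kuperberg, and W.~R.~R.~Transue, \emph{On
the 2-homogeneity of Cartesian products}, Fund. Math. \textbf{110} (1980),
131--134.

\bibitem[Kur1]{Kur1} C.~Kuratowski, \emph{Un probl\`eme sur les ensembles
homog\`enes}, Fund. Math. \textbf{3} (1922), 14--19.

\bibitem[Kur2]{Kur2} K.~Kuratowski, \emph{Topology}, Vol.~II, Academic Press,
New York, 1968.

\bibitem[Minc]{Minc} P.~Minc, \emph{Solenoids and bihomogeneity}, Continua
(Cincinnati, OH, 1994), Lecture Notes in Pure and Appl. Math. \textbf{170},
Dekker, New York, 1995.

\end{thebibliography}

\end{document}
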